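\documentclass[11pt]{article}
\usepackage[T1]{fontenc}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{thm-restate}
\usepackage[colorlinks=true]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{definition}[theorem]{Definition}

\newcommand{\E}{\mathbb{E}}
\newcommand{\cA}{\mathcal{A}}
\newcommand{\cK}{\mathcal{K}}
\newcommand{\cU}{\mathcal{U}}
\newcommand{\one}{\mathbf{1}}
\newcommand{\eps}{\varepsilon}
\newcommand{\Capa}{\operatorname{Cap}}
\newcommand{\var}{\operatorname{var}}
\newcommand{\CI}{C_{\mathrm{Is}}}
\newcommand{\CT}{C_{\mathrm{Tr}}}
\allowdisplaybreaks

\title{Capacity of Low-Noise Ising and Trapdoor Channels\\ Without Feedback}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
The trapdoor channel of Blackwell and the Ising channel of Berger and Bonomi are standard examples of channels whose state is driven by the input and hidden from the receiver. Each belongs to a family indexed by a noise parameter $\eps$. To our knowledge, the capacity without feedback of neither family was known for any $\eps\in(0,1)$.

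We determine this capacity exactly for the Ising channel when $\eps\le 1/5$ or $\eps\ge 4/5$, and for the trapdoor channel when $\eps\le 1/15$. It is given by the leading eigenvalue of an explicit two-term transfer operator, and no Markov or hidden Markov input achieves it. We adapt a method recently used for additive-noise sticky channels: find the output distribution that has the same divergence from every input, then show that deconvolving it leaves no negative mass. At $\eps=1/2$ both capacities remain open, but we improve the upper bound for the trapdoor channel from $\log_2(3/2)\approx 0.5850$ to $0.5792$ bits.

We then extend the formula to arbitrary alphabets and memory lengths. It holds for all unifilar shift-register channels near an invertible memoryless channel whose optimal input has full support.
\end{abstract}

\tableofcontents

\section{Introduction}

The capacity of a finite-state channel is the limit of a sequence of finite optimization problems~\cite{Gal68}, and this limit can rarely be evaluated. Most known evaluations use either a symmetry that makes the uniform input optimal or a state that the receiver can see. When the state is driven by the input and hidden from the receiver, even binary channels with two states have resisted analysis.

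The best-known examples are the trapdoor channel, introduced by Blackwell in 1961~\cite{Bla61}, and the Ising channel, introduced by Berger and Bonomi in 1990~\cite{BB90}. The feedback capacities of both are known~\cite{PCVW08,EP14}. For their ordinary capacities, and those of their biased versions, the literature offers bounds~\cite{BB90,ISW11,Lut14,SR17,HSPKS21}. This work gives exact formulas on explicit intervals of the bias. Throughout, capacity means capacity without feedback.

\subsection{Ising and trapdoor channels}

Both channels store one symbol and emit either that symbol or the one just received. They differ in what they store next.

\begin{definition}[Ising and trapdoor channels]
Fix $\eps\in[0,1]$. Inputs, outputs and states lie in $\{-1,+1\}$. In state $s$, on input $x$, the output $y$ and the next state $s'$ are
\[
(y,s')=\begin{cases}
(s,x), &\text{with probability $1-\eps$, for both channels,}\\
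(x,x), &\text{with probability $\eps$, for the Ising channel,}\\
(x,s), &\text{with probability $\eps$, for the trapdoor channel.}
\end{cases}
\]
We write $\CI(\eps)$ and $\CT(\eps)$ for their capacities.
\end{definition}

The original channels have $\eps=1/2$. For other $\eps$, the first is the generalized Ising channel of Sharov and Roth~\cite{SR17}. It also models write synchronization errors in bit-patterned magnetic media~\cite{ISW11}. The second is the symmetric chemical channel~\cite{WA16}.

\subsection{From sticky channels to channels with memory}

Bouette, Pearson, Con, and Ribeiro~\cite{BPCR26} study the channel that adds an independent Bernoulli variable to the length of each run. This channel is memoryless on runlengths. At low noise they find its capacity in two steps. They first solve a linear system for an output distribution that meets the Kullback--Leibler optimality condition with equality at every input. They then divide out the noise and check that the resulting input weights are non-negative.

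The Ising channel adds Bernoulli noise to the \emph{boundaries} of runs instead. Neighboring runs now interact and runs may vanish, so the memoryless reduction is lost. We show that both steps can still be carried out, on whole blocks and uniformly in the blocklength. Once the initial state is counted as an input and the final state as an output, the block channel is a product of invertible local matrices. The solution of the linear system is then a spin chain with exponentially decaying interactions. The main task is to prove non-negativity, which we do by undoing one local matrix at a time and finding a class of positive functions preserved by every step.

\subsection{Overview of the results}

\subsubsection{The Ising and trapdoor channels}

Capacities are in nats unless bits are specified, and $h(\eps)=-\eps\ln\eps-(1-\eps)\ln(1-\eps)$. Set
\begin{equation}\label{eq:params}
\begin{aligned}
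&\text{Ising, $\eps<1/2$:} & \theta&=-\frac{\eps}{1-\eps}, & \kappa&=\frac{h(\eps)}{2(1-\eps)},\\
&\text{trapdoor, $\eps<1/3$:} & \theta&=-\frac{\eps}{1-2\eps}, & \kappa&=\frac{h(\eps)}{2},
\end{aligned}
\end{equation}
and in both cases $\beta=(1-\theta)\kappa$. Let $\Lambda(\beta,\theta)$ be the unique number $\Lambda$ for which
\begin{equation}\label{eq:eigen}
e^{\beta u}f(\theta u+1)+e^{-\beta u}f(\theta u-1)=\Lambda f(u)
\end{equation}
has a positive continuous solution $f$ on $J=\{u:|u|\le 1/(1-|\theta|)\}$. By Lemma~\ref{lem:transfer} this number exists, and
\[
\ln\Lambda(\beta,\theta)=\lim_{n\to\infty}\frac1n\ln\sum_{y\in\{\pm1\}^n}\exp\Big(\beta\sum_{i<j}\theta^{j-i-1}y_iy_j\Big).
\]

\paragraph{Exact capacity.}
Our main results are the following two formulas, proved in Section~\ref{sec:main}.

\begin{restatable}{theorem}{isingthm}\label{thm:ising}
For $0\le\eps\le1/5$, with the Ising parameters in~\eqref{eq:params},
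\[
\CI(\eps)=\CI(1-\eps)=\ln\Lambda(\beta,\theta)-\kappa.
\]
\end{restatable}

\begin{restatable}{theorem}{trapthm}\label{thm:trap}
For $0\le\eps\le1/15$, with the trapdoor parameters in~\eqref{eq:params},
\[
\CT(\eps)=\ln\Lambda(\beta,\theta)-\kappa.
\]
\end{restatable}

The proofs also construct optimal inputs for the block channels. We do not claim that the endpoints $1/5$ and $1/15$ are the largest possible. Section~\ref{sec:eval} explains how to evaluate the formulas.

\paragraph{Markov inputs.}
Markov inputs of growing order approach the capacity of finite-state intersymbol interference channels~\cite{CS08}. Knowing the optimal output lets us show that, for our two channels, no finite order reaches it.

\begin{restatable}{theorem}{markovthm}\label{thm:markov}
Let $\eps>0$ be in the range of Theorem~\ref{thm:ising} or Theorem~\ref{thm:trap}. On the corresponding channel, every input process that is a function of a stationary finite-state Markov chain has information rate strictly below capacity.
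\end{restatable}

\paragraph{The $\eps=1/2$ setting.}
We do not determine either capacity at $\eps=1/2$. For the trapdoor channel, the best upper bound we know of is $\log_2(3/2)\approx0.5850$ bits, due to Huleihel, Sabag, Permuter, Kashyap, and Shamai~\cite{HSPKS21}. The lower bound quoted there is $0.572$ bits. In Section~\ref{sec:half} we show that the equal-divergence output gives exactly $\log_2(3/2)$, but would require an input pattern to have negative frequency. Penalizing this defect gives a better bound.

\begin{restatable}{theorem}{halfthm}\label{thm:half}
We have $\CT(1/2)\le\ln 1.494$, which is less than $0.5792$ bits.
\end{restatable}

\subsubsection{General channels with weak memory}

The method applies to a much wider class of channels.

\begin{definition}[Shift-register channels]\label{def:sr}
Fix a finite alphabet $\cA$ and an integer $m\ge1$. A \emph{shift-register channel} has inputs and outputs in $\cA$ and states in $\cA^m$. It is given by a stochastic matrix $M$ on $\cA^{m+1}$, where $M((s,x),(y,s'))$ is the probability of output $y$ and next state $s'$, in state $s$ on input $x$. We require that the next state $(s_2,\dots,s_m,x)$ have positive probability for every $(s,x)$. The channel is \emph{unifilar} if $(s,x,y)$ determines $s'$.
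\end{definition}

For a stochastic matrix $V$ on $\cA$, put
\[
M_V((s,x),(y,s'))=V(s_1,y)\,\one\{s'=(s_2,\dots,s_m,x)\}.
\]
This is the memoryless channel $V$ preceded by a delay of $m$ steps.

Let $\eta(s,x)$ be the entropy of row $(s,x)$ of $M$. When $M$ is invertible, write $N=M^{-1}$. For each $y\in\cA$, define a matrix $B_y$ and a column vector $\zeta_y$, both indexed by states, by
\begin{equation}\label{eq:Bzeta}
B_y(s',s)=\sum_{x}N((y,s'),(s,x)),\qquad \zeta_y(s')=(N\eta)(y,s').
\end{equation}

\begin{restatable}{theorem}{genthm}\label{thm:general}
Let $V$ be an invertible stochastic matrix on $\cA$ whose capacity-achieving input has full support, and let $m\ge1$. There is $\delta>0$ such that the following holds for every unifilar shift-register channel $M$ whose entries are within $\delta$ of those of $M_V$. The matrix $M$ is invertible, and some compact set $\Omega$ of row vectors contains the point masses and is preserved by all maps $\pi\mapsto\pi B_y$. The operator
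\[
(L_Mf)(\pi)=\sum_{y\in\cA}e^{-\pi\zeta_y}f(\pi B_y)
\]
has a unique eigenvalue $\Lambda(M)$ with a positive continuous eigenfunction on $\Omega$, and the capacity of $M$ is $\ln\Lambda(M)$.
\end{restatable}

The proof is in Section~\ref{sec:general}. With $V=I$, the theorem covers low-noise Ising and trapdoor channels over any finite alphabet, even when $\eps$ depends on the symbols involved. Other choices of $V$ allow strong noise. For example, after time reversal it covers the binary-input channel $Y_t=\operatorname{sign}(x_t+\sum_{j=1}^m a_jx_{t-j}+Z_t)$ with i.i.d.\ centered Gaussian noise, at any fixed signal-to-noise ratio and for all sufficiently small taps $a_j$.

\subsection{Other related work}

For a square memoryless channel, finding the capacity by matrix inversion and a sign check goes back to Muroga~\cite{Mur53}. Cheraghchi and Ribeiro~\cite{CR19} built distributions meeting the optimality conditions with equality for sticky repeat channels, and used them for upper bounds. Lutz~\cite{Lut14} inverted the block matrix of the trapdoor channel at $\eps=1/2$ with a fixed initial state. This gave the upper bound $\frac12\log_2(5/2)$ bits. The bounds in~\cite{HSPKS21} come from test distributions generated by finite graphs.

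The closest exact results concern POST channels, whose state is the previous output. Permuter, Asnani, and Weissman~\cite{PAW14} showed by block inversion that, for certain binary POST channels, the Markov output that is optimal with feedback can be produced without it. Zhang, Chen, and Wang~\cite{ZCW26} proved that feedback does not increase the capacity of approximately memoryless surjective POST channels. In those works the receiver sees the state. In ours it does not, and the optimal output has infinite memory. Chen and Sakai~\cite{CS26} recently studied capacity asymptotics for the grabbag channel, which generalizes the trapdoor channel to a larger store.

Positivity of a deconvolution also underlies Gray's evaluation of the rate-distortion function of a binary Markov source at small distortion~\cite{Gra70}. The spin chain behind~\eqref{eq:eigen} is the model of Kac and Baker~\cite{Kac59,Bak61}, here with a negative decay ratio. Its transfer operator is treated by Mayer~\cite{May80}.

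\section{Preliminaries}

\subsection{Notation}

We write $y^t$ for $(y_1,\dots,y_t)$, $D(\cdot\|\cdot)$ for Kullback--Leibler divergence, and $\Capa(W)$ for the capacity of a finite stochastic matrix $W$. Distributions and signed measures are row vectors, and functions are column vectors. The point mass at $s$ is $\delta_s$. Terms written $O(1)$ are bounded uniformly in the blocklength and the input word.

\subsection{The block channel}\label{sec:block}

Fix a shift-register channel $M$. Let $M_t$ be the stochastic matrix on $\cA^{n+m}$ that applies $M$ to coordinates $t,\dots,t+m$ and leaves the others unchanged. It maps $(y^{t-1},s_{t-1},x_t,\dots,x_n)$ to $(y^t,s_t,x_{t+1},\dots,x_n)$, where $s_t$ now denotes the state at time $t$. Hence
\[
W_n=M_1M_2\cdots M_n
\]
is the channel from $(s_0,x^n)$ to $(y^n,s_n)$.

\begin{lemma}\label{lem:block}
The capacity of a shift-register channel is $\lim_{n\to\infty}\frac1n\Capa(W_n)$.
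\end{lemma}

\begin{proof}
From any initial state, the input $x^m$ leads to the state $x^m$ with positive probability. So the channel is indecomposable~\cite[Theorem 4.6.3]{Gal68}. The coding capacity of an indecomposable channel equals $\lim\frac1n\max_{P_{X^n}}I(X^n;Y^n\mid S_0=s_0)$ for every $s_0$~\cite[Sections 4.6 and 5.9]{Gal68}. Finally, $\Capa(W_n)$ is within $2m\ln|\cA|$ of the largest of these maxima over $s_0$.
\end{proof}

Suppose that the state is always the last $m$ inputs, as in the Ising channel. Then $\Capa(W_n)$ is within $O(1)$ of the capacity of the map $(x_{1-m},\dots,x_n)\mapsto y^n$. Reading both words backwards shows that reversing the order of the $m+1$ inputs on which each output depends leaves the capacity unchanged. In particular,
\begin{equation}\label{eq:reverse}
\CI(\eps)=\CI(1-\eps).
\end{equation}

\subsection{Characterization of capacity by divergences}

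\begin{lemma}\label{lem:dual}
Let $W$ be a finite stochastic matrix and $Q$ a positive distribution on its outputs. Then $\Capa(W)\le\max_wD(W(w,\cdot)\|Q)$. Equality holds if this divergence is the same for all $w$ and $Q=PW$ for some input distribution $P$.
\end{lemma}

\begin{proof}
The mutual information under an input $P$ equals $\sum_wP(w)D(W(w,\cdot)\|Q)-D(PW\|Q)$.
\end{proof}

\subsection{Transfer operators}

We use a standard form of Ruelle's Perron--Frobenius theorem~\cite{Rue68}. Appendix~\ref{app:transfer} contains the short proof.

\begin{lemma}\label{lem:transfer}
Let $\Omega$ be a compact metric space. For $y$ in a finite set, let $\psi_y:\Omega\to\Omega$ have Lipschitz constant less than $1$, and let $\phi_y:\Omega\to\mathbb{R}$ be Lipschitz. Then $Lf=\sum_ye^{\phi_y}\,f\circ\psi_y$ has a unique eigenvalue $\Lambda$ with a positive continuous eigenfunction. For every positive continuous $G$,
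\[
\ln L^nG=n\ln\Lambda+O(1)\ \text{ uniformly on $\Omega$},\qquad \min_\Omega\frac{LG}{G}\le\Lambda\le\max_\Omega\frac{LG}{G}.
\]
\end{lemma}

\section{The Ising and trapdoor channels at low noise}\label{sec:main}

\subsection{An output distribution with constant divergence}

The first step works for any invertible unifilar $M$. Define $N_t$ from $N=M^{-1}$ as $M_t$ was defined from $M$. The rows of $N$, and hence those of each $B_y$, sum to $1$. Given an output word $(y^n,s)$, put
\begin{equation}\label{eq:g}
\pi_n=\delta_s,\qquad \pi_{t-1}=\pi_tB_{y_t},\qquad g(y^n,s)=\sum_{t=1}^n\pi_t\zeta_{y_t}.
\end{equation}
Let $Z_n=\sum e^{-g}$, the sum being over all output words, and let $Q_n=e^{-g}/Z_n$. Define signed measures on $\cA^{n+m}$ by
\begin{equation}\label{eq:mu}
\mu_n=Q_n,\qquad \mu_{t-1}=\mu_tN_t\quad(t=n,\dots,1).
\end{equation}

\begin{lemma}\label{lem:equalizer}
For every input word $w$, the entropy of $W_n(w,\cdot)$ equals $(W_ng)(w)$. Consequently $\Capa(W_n)\le\ln Z_n$. If $\mu_0\ge0$, then equality holds and $\mu_0$ is an optimal input.
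\end{lemma}

\begin{proof}
Let $\mathsf H(w)$ be the entropy of $W_n(w,\cdot)$, and let $\eta_t$ be $\eta$ applied to coordinates $t,\dots,t+m$. By unifilarity, $w$ and the outputs determine all states. The chain rule therefore gives $\mathsf H=\sum_tM_1\cdots M_{t-1}\eta_t$, and so
\[
W_n^{-1}\mathsf H=\sum_{t=1}^nN_n\cdots N_{t+1}N_t\eta_t.
\]
We have $(N_t\eta_t)(v)=\zeta_{v_t}(v_{t+1},\dots,v_{t+m})$. Next, consider a function $f(v_k,\dots,v_{k+m-1})$, which may also depend on earlier coordinates. By~\eqref{eq:Bzeta}, $N_k$ turns it into $(B_{v_k}f)(v_{k+1},\dots,v_{k+m})$. So the $t$-th summand at $(y^n,s)$ is $(B_{y_n}\cdots B_{y_{t+1}}\zeta_{y_t})(s)=\pi_t\zeta_{y_t}$. This proves $W_ng=\mathsf H$.

It follows that, for every $w$,
\[
D(W_n(w,\cdot)\|Q_n)=-\mathsf H(w)+(W_ng)(w)+\ln Z_n=\ln Z_n.
\]
Since $\mu_0$ has total mass $1$ and $\mu_0W_n=Q_n$, the rest follows from Lemma~\ref{lem:dual}.
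\end{proof}

\subsection{A capacity upper bound}

We now specialize to our two channels, with $\eps$ in the ranges of~\eqref{eq:params}. At $\eps=0$ both formulas give $\ln2$, so assume $\eps>0$ and write $\rho=-\theta\in(0,1)$.

We have $M=(1-\eps)I+\eps T$. Here $T$ is the matrix of the map $(s,x)\mapsto(x,x)$ for the Ising channel, and of $(s,x)\mapsto(x,s)$ for the trapdoor channel. In the first case $T^2=T$, and in the second $T^2=I$. With $\theta$ as in~\eqref{eq:params}, both give
\[
N=(1-\theta)I+\theta T,\qquad B_y(s',\cdot)=(1-\theta)\delta_y+\theta\delta_{s'}.
\]
Also $\eta(s,x)=h(\eps)(1-sx)/2$, and $T\eta$ equals $0$ in the first case and $\eta$ in the second. So $\zeta_y(s')=\kappa(1-ys')$ for both channels.

By~\eqref{eq:g}, the mean of $\pi_t$ is $(1-\theta)\sum_{j=t+1}^n\theta^{j-t-1}y_j+\theta^{n-t}s$. Put
\[
u_t=\sum_{i\le t}\theta^{t-i}y_i\in J,\qquad E_t=\exp\Big(\beta\sum_{i<j\le t}\theta^{j-i-1}y_iy_j\Big).
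\]
These are functions of $y^t$, with $u_0=0$ and $E_0=1$. We obtain
\begin{equation}\label{eq:Qn}
e^{-g(y^n,s)}=e^{-n\kappa}E_ne^{\kappa su_n},\qquad u_t=y_t+\theta u_{t-1},\qquad E_t=E_{t-1}e^{\beta y_tu_{t-1}}.
\end{equation}
For functions on $J$, define
\[
(L_yG)(u)=e^{\beta yu}G(y+\theta u),\qquad L=L_{+}+L_{-}.
\]
Then $Z_n=e^{-n\kappa}(L^nG)(0)$ with $G(u)=2\cosh(\kappa u)$. Lemmas~\ref{lem:block}, \ref{lem:transfer} and~\ref{lem:equalizer} now give the following.

\begin{lemma}\label{lem:upper}
For the Ising channel with $\eps<1/2$ and the trapdoor channel with $\eps<1/3$, the capacity is at most $\ln\Lambda(\beta,\theta)-\kappa$. Equality holds if $\mu_0\ge0$ for every $n$.
\end{lemma}

\subsection{When is the upper bound attained?}

It remains to control the signs of the $2^{n+1}$ entries of $\mu_0$ for every $n$. We reduce this to a recursion on two functions of one real variable. Fix $x^n$. We claim that
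\begin{equation}\label{eq:form}
\mu_t(y^t,s,x_{t+1},\dots,x_n)=\frac{e^{-n\kappa}}{Z_n}\,E_t\,G_t^s(u_t),
\end{equation}
where the functions $G_t^{\pm}$ on $J$ are defined by
\[
G_n^s(u)=e^{\kappa su},\qquad G_{t-1}^s=\sum_{y,s'}N((y,s'),(s,x_t))\,L_yG_t^{s'}.
\]
For $t=n$ this is the first identity in~\eqref{eq:Qn}. The step from $t$ to $t-1$ follows from~\eqref{eq:mu} and the two recursions in~\eqref{eq:Qn}.

Write $a(u)=G_t^+(u)$ and $b(u)=G_t^-(-u)$, and let $(\tilde a,\tilde b)$ be the same pair at time $t-1$. At $t=n$ we have $a(u)=b(u)=e^{\kappa u}$. If $x_t=+1$, the recursion for the Ising channel is
\begin{equation}\label{eq:recI}
\begin{aligned}
\tilde a(u)&=e^{\beta u}a(1-\rho u)-\rho e^{-\beta u}a(-1-\rho u),\\
\tilde b(u)&=(1+\rho)e^{\beta u}a(-1+\rho u).
\end{aligned}
\end{equation}
For the trapdoor channel it is
\begin{equation}\label{eq:recT}
\begin{aligned}
\tilde a(u)&=e^{\beta u}a(1-\rho u),\\
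\tilde b(u)&=(1+\rho)e^{\beta u}a(-1+\rho u)-\rho e^{-\beta u}b(-1-\rho u).
\end{aligned}
\end{equation}
The matrix $N$ is invariant under changing all signs. So if $x_t=-1$, the same formulas hold with the letters $a$ and $b$ exchanged on both sides. Taking $t=0$ in~\eqref{eq:form} gives the following criterion.

\begin{lemma}\label{lem:criterion}
Suppose that a set of pairs of positive functions on $J$ contains $(e^{\kappa u},e^{\kappa u})$, is closed under exchanging the two entries, and is preserved by~\eqref{eq:recI} or~\eqref{eq:recT}. Then, for the corresponding channel, $\mu_0>0$ for every $n$.
\end{lemma}

\subsection{The Ising channel with $\eps\le1/5$}

We recall the statement to be proved.

\isingthm*

\begin{proof}
Both $\rho$ and $\beta=h(\eps)/(2(1-\eps)^2)$ increase with $\eps$, and $h(1/5)<0.501$. Hence
\[
\rho\le\tfrac14,\qquad\beta\le\tfrac25,\qquad J\subseteq[-\tfrac43,\tfrac43].
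\]
Let $\cK$ be the set of positive $C^1$ functions $a$ on $J$ for which $\ell=\ln a$ satisfies
\[
\beta/2\le\ell'(u)\le4\beta\ \text{ for all $u$},\qquad \ell'(u)\le2\beta\ \text{ for $u\ge0$}.
\]
Since $\kappa=\beta/(1+\rho)$, we have $e^{\kappa u}\in\cK$. We show that~\eqref{eq:recI} preserves $\cK\times\cK$.

Let $a\in\cK$. Then $\tilde b>0$ and $(\ln\tilde b)'(u)=\beta+\rho\ell'(-1+\rho u)\in[\beta,2\beta]$, so $\tilde b\in\cK$. For $\tilde a$, write
\[
\tilde a(u)=e^{\beta u}a(1-\rho u)\,(1-r(u)),\qquad r(u)=\rho e^{-2\beta u}\,\frac{a(-1-\rho u)}{a(1-\rho u)}.
\]
Because $\ell'\ge\beta/2$, the last fraction is at most $e^{-\beta}$. Therefore
\[
r(u)\le\tfrac14e^{5\beta/3}\le\tfrac14e^{2/3}<\tfrac12\ \text{ for all $u$},\qquad r(u)\le\tfrac14\ \text{ for $u\ge0$}.
\]
In particular $\tilde a>0$. Since $1-\rho u>0$ on $J$, we have $0\le\rho\ell'(1-\rho u)\le\beta/2$. It follows that
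\[
-(\ln r)'(u)=2\beta+\rho\ell'(-1-\rho u)-\rho\ell'(1-\rho u)\in[0,3\beta].
\]
Now
\[
(\ln\tilde a)'(u)=\beta-\rho\ell'(1-\rho u)-\frac{r(u)}{1-r(u)}(\ln r)'(u)\in\Big[\frac\beta2,\ \beta+3\beta\,\frac{r(u)}{1-r(u)}\Big].
\]
The right endpoint is at most $4\beta$ for all $u$, and at most $2\beta$ for $u\ge0$. So $\tilde a\in\cK$. The theorem follows from Lemmas~\ref{lem:criterion} and~\ref{lem:upper}, together with~\eqref{eq:reverse}.
\end{proof}

\subsection{The trapdoor channel with $\eps\le1/15$}

The subtraction in~\eqref{eq:recT} involves both $a$ and $b$, so we must also track their ratio.

\trapthm*

\begin{proof}
Both $\rho$ and $\beta=(1+\rho)h(\eps)/2$ increase with $\eps$, and $h(1/15)<0.245$. Hence $\rho\le1/13$, $\beta\le0.132$ and $J\subseteq[-\frac{13}{12},\frac{13}{12}]$. Moreover $\beta(6+8\rho)<0.874<\ln2.4$, so
\begin{equation}\label{eq:num}
\frac54\cdot\frac{\rho}{(1+\rho)^2}\,e^{\beta(6+8\rho)}\le\frac54\cdot\frac{13}{196}\cdot2.4=\frac{39}{196}<\frac15.
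\end{equation}
Put
\[
K=\frac{5\,e^{4\beta(1+\rho)}}{4(1+\rho)}.
\]
Then $K\ge1+\rho$, because $(1+\rho)^2\le5/4$. Consider the pairs $(a,b)$ of positive $C^1$ functions on $J$ with
\[
0\le(\ln a)'\le2\beta,\qquad0\le(\ln b)'\le2\beta,\qquad\frac1K\le\frac{b(-1)}{a(-1)}\le K.
\]
This set contains $(e^{\kappa u},e^{\kappa u})$ and is closed under exchanging $a$ and $b$. We show that~\eqref{eq:recT} preserves it.

First, $\tilde a>0$ and $(\ln\tilde a)'\in[\beta-2\rho\beta,\beta]\subseteq[0,2\beta]$. Next, write
\[
\tilde b(u)=(1+\rho)e^{\beta u}a(-1+\rho u)\,(1-r(u)),\qquad r(u)=\frac{\rho}{1+\rho}\,e^{-2\beta u}\,\frac{b(-1-\rho u)}{a(-1+\rho u)}.
\]
We have $r(0)\le\rho K/(1+\rho)$ and $0\le-(\ln r)'\le2\beta(1+2\rho)$. By~\eqref{eq:num},
\[
r(-1)\le\frac{\rho K}{1+\rho}\,e^{2\beta(1+2\rho)}<\frac15.
\]
Hence $r(u)\le\frac15e^{\beta(1+2\rho)/6}<\frac14$ on all of $J$. So $\tilde b>0$, and
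\[
0\le(\ln\tilde b)'\le\beta+2\rho\beta+\frac13\cdot2\beta(1+2\rho)=\frac53(1+2\rho)\beta\le\frac{25}{13}\beta<2\beta.
\]
Finally,
\[
\frac{\tilde b(-1)}{\tilde a(-1)}=(1+\rho)(1-r(-1))\,\frac{a(-1-\rho)}{a(1+\rho)}.
\]
This is at most $1+\rho\le K$, and at least $\frac45(1+\rho)e^{-4\beta(1+\rho)}=1/K$. Lemmas~\ref{lem:criterion} and~\ref{lem:upper} complete the proof.
\end{proof}

\subsection{Can a Markov input be optimal?}

By the information rate of a stationary input we mean $\lim\frac1nI(X^n;Y^n)$, with the channel running since time $-\infty$. The states are then well defined, because each step replaces the state by the current input with probability at least $1-\eps$.

\markovthm*

\begin{proof}
The hidden state of the input, together with $(S_t,Y_t)$, forms a stationary finite Markov chain $(\Gamma_t)$. Let $U_t=\sum_{j\ge0}\theta^jY_{t-j}$. By Lemma~\ref{lem:equalizer},
\[
I(S_0,X^n;Y^n,S_n)=H(Y^n,S_n)-\E[g(Y^n,S_n)].
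\]
By~\eqref{eq:Qn}, the information rate is therefore $H(Y_1\mid Y_{\le0})+\beta\E[Y_1U_0]-\kappa$.

Let $f$ be a positive continuous solution of~\eqref{eq:eigen}. Then
\[
k(y\mid u)=\frac{e^{\beta yu}f(y+\theta u)}{\Lambda f(u)}
\]
is a positive probability kernel. Since $U_1=Y_1+\theta U_0$ has the same law as $U_0$, the rate equals
\[
\ln\Lambda-\kappa-\E\big[D\big(\Pr[Y_1\in\cdot\mid Y_{\le0}]\ \big\|\ k(\cdot\mid U_0)\big)\big].
\]
Suppose that the input achieves capacity. Then the divergence vanishes almost surely. Iterating, for each word $w$ of length $j$ we get $\Pr[Y^j=w\mid Y_{\le0}]=k_w(U_0)$, where
\[
k_w(u)=\Lambda^{-j}E_j(w)\exp\Big(\beta u\sum_{i=1}^j\theta^{i-1}w_i\Big)\frac{f(u_j(w)+\theta^ju)}{f(u)}.
\]
Every word has positive probability, so $U_0$ has support $\cU=\{\sum_{j\ge0}\pm\theta^j\}$. This set is infinite, since $0<|\theta|<1/2$.

By the Markov property, each $k_w(U_0)$ is a linear combination of the finitely many random variables $\Pr[\Gamma_0=\gamma\mid Y_{\le0}]$. So the functions $k_w$ span a finite-dimensional, hence closed, subspace of the continuous functions on $\cU$.

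Now let $w$ run through the prefixes of an infinite word, and divide $k_w$ by the constant $\Lambda^{-j}E_j(w)f(u_j(w))$. By uniform continuity of $\ln f$, these functions converge uniformly to $e^{\beta uz}/f(u)$, where $z=\sum_{i\ge1}\theta^{i-1}w_i$. Every $z\in\cU$ arises in this way. The limits are linearly independent on $\cU$, because a nonzero real exponential sum has finitely many real zeros. This contradicts finite dimension.
\end{proof}

\subsection{Evaluating the formula}\label{sec:eval}

Nothing in this subsection is used in the proofs. By the trace formula for holomorphic transfer operators~\cite{Rue76,May80}, $1/\Lambda(\beta,\theta)$ is the smallest positive zero of the entire function that equals $\exp(-\sum_{k\ge1}T_kz^k/k)$ near $z=0$. Here
\[
T_k=\frac1{1-\theta^k}\sum_{y\in\{\pm1\}^k}\exp\Big(\frac{\beta}{1-\theta^k}\sum_{i=1}^k\sum_{d=1}^k\theta^{d-1}y_iy_{i+d}\Big),
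\]
with indices modulo $k$.

For a quick estimate, apply the two-sided bound in Lemma~\ref{lem:transfer} to $G(u)=\cosh(\alpha u)$, where $\alpha>0$ solves $\alpha^2(1-\theta^2)-2\alpha\beta\theta\tanh\alpha=\beta^2$. This gives the following values, in bits and to within $10^{-3}$.
\begin{center}
\begin{tabular}{|c|c|c|c|}
\hline
$\CI(0.05)$ & $\CI(0.1)$ & $\CI(0.2)$ & $\CT(0.05)$\\ \hline
$0.858$ & $0.767$ & $0.645$ & $0.865$\\ \hline
\end{tabular}
\end{center}

\section{The trapdoor channel with $\eps=1/2$}\label{sec:half}

At $\eps=1/2$ the matrix $M$ is singular. The channel can still be inverted on pair correlations, and this is enough for the following bound.

\halfthm*

\begin{proof}
Fix $s_0$ and $x^n$, and let $\xi_t=Y_t-(S_{t-1}+x_t)/2$. Given the past, $\xi_t$ is zero if $S_{t-1}=x_t$ and is a uniform sign otherwise. So the $\xi_t$ are centered and uncorrelated, and
\[
H(Y^n)=\Xi\ln2,\qquad\text{where }\Xi=\sum_t\E[\xi_t^2].
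\]
Since $Y_t+S_t=S_{t-1}+x_t$, we have $S_t=Y_t-2\xi_t$. Therefore, for $t\ge2$,
\begin{equation}\label{eq:lin}
2Y_t-Y_{t-1}=x_t+2(\xi_t-\xi_{t-1}).
\end{equation}
Let $R_d=\sum_t\E[Y_tY_{t+d}]$ and $A_d=\sum_tx_tx_{t+d}$, and write $\simeq$ for equality up to $O(1)$. Multiply~\eqref{eq:lin} by its shift by $d=0,1,2$, take expectations, and sum over $t$. This gives
\[
5n-4R_1\simeq n+8\Xi,\qquad5R_1-2n-2R_2\simeq A_1-4\Xi,\qquad5R_2-2R_1-2R_3\simeq A_2.
\]
So $\Xi\simeq(n-R_1)/2$ and $A_1\simeq3R_1-2R_2$. Consequently,
\begin{equation}\label{eq:alt}
0\le\sum_t(1-x_tx_{t+1})(1-x_{t+1}x_{t+2})\simeq n-2A_1+A_2\simeq n-8R_1+9R_2-2R_3.
\end{equation}

For an output word $y^n$, let $b_t=\one\{y_t\ne y_{t-1}\}$ and
\[
\Phi=\sum_{t=4}^nb_t\,(-2+5b_{t-1}-2b_{t-2}+4b_{t-1}b_{t-2}).
\]
Substituting $y_ty_{t-d}=\prod_{j=0}^{d-1}(1-2b_{t-j})$ shows that the right side of~\eqref{eq:alt} is $\simeq4\E[\Phi]$. Hence
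\begin{equation}\label{eq:two}
\E\Big[\sum_tb_t\Big]\simeq\Xi,\qquad\E[\Phi]\ge-O(1).
\end{equation}
For $\tau\ge1$, define the distribution $Q(y^n)=2^{-\sum_{t\ge4}b_t}\,\tau^{\Phi}/Z$. By~\eqref{eq:two}, its divergence from the output law satisfies
\[
D(P_{Y^n}\|Q)\simeq\ln Z-\E[\Phi]\ln\tau\le\ln Z+O(1),
\]
uniformly in $x^n$. By Lemma~\ref{lem:dual}, it suffices to find $\tau\ge1$ with $Z=O(1.494^n)$.

Take $\tau=21/20$. Up to a constant factor, $Z$ is the sum of the entries of $\mathsf A^{n-3}$, where $\mathsf A$ is indexed by the pairs $(b_{t-2},b_{t-1})=00,01,10,11$ and
\[
\mathsf A=\begin{pmatrix}1&\tau^{-2}/2&0&0\\0&0&1&\tau^3/2\\1&\tau^{-4}/2&0&0\\0&0&1&\tau^5/2\end{pmatrix}
\le\begin{pmatrix}1&0.4536&0&0\\0&0&1&0.5789\\1&0.4114&0&0\\0&0&1&0.6382\end{pmatrix}
\]
entrywise. For $f=(1,\ 1.088,\ 0.969,\ 1.133)^\top$ we get
\[
\mathsf Af\le(1.49352,\ 1.62490,\ 1.44761,\ 1.69209)^\top\le1.494\,f.
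\]
Thus $Z=O(1.494^n)$.
\end{proof}

The choice $\tau=1$ makes the divergence constant up to $O(1)$ and recovers the bound $\ln(3/2)$. Under that distribution the $b_t$ with $t\ge4$ are independent with mean $1/3$, so $\Phi$ has mean $-5n/27+O(1)$. By~\eqref{eq:alt}, an input producing it would need runs of length one to have frequency $-5/27$.

\section{General channels with weak memory}\label{sec:general}

We now prove the general formula. The bounds on derivatives in Section~\ref{sec:main} are replaced by bounds on the influence of distant coordinates.

\genthm*

\begin{proof}
Let $p$ be the optimal input of $V$ and let $q=pV$. Both are positive. Set
\[
\nu=\max_{x\in\cA}\sum_{y\in\cA}\frac{q(y)\,|V^{-1}(y,x)|}{p(x)}\ge1,\qquad\lambda=\frac1{100\nu},\qquad\gamma=\lambda^{m+1}.
\]
Below, $\delta$ is small in terms of $V$ and $m$ only. The inverse of $M_V$ applies $V^{-1}$ to the first letter and fixes the others. So $M$ is invertible for small $\delta$, and $N$, $B_y$ and $\zeta_y$ depend continuously on $M$.

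\paragraph{Step 1: the maps $\pi\mapsto\pi B_y$ are contractions.}
At $M=M_V$ we have
\[
B_y(s',s)=V^{-1}(y,s_1)\,\one\{(s_2,\dots,s_m)=(s'_1,\dots,s'_{m-1})\}.
\]
Any product of $m$ such matrices has identical rows, so it annihilates every row vector with sum zero. For small $\delta$, such products therefore have $\ell_1$ operator norm at most $\lambda^m$ on zero-sum vectors. Also, each $B_y$ has norm at most some $K_0=K_0(V)\ge1$. On zero-sum vectors define
\[
\|z\|_*=\sup_{j\ge0}\ \max_{y_1,\dots,y_j}\lambda^{-j}\|zB_{y_1}\cdots B_{y_j}\|_1.
\]
Then $\|z\|_1\le\|z\|_*\le K_1\|z\|_1$ with $K_1=(K_0/\lambda)^m$, and $\|zB_y\|_*\le\lambda\|z\|_*$.

Fix a state $o$. Let $\Omega$ consist of the row vectors $\pi$ with sum $1$ and $\|\pi-\delta_o\|_*\le2K_1(K_0+1)$. It contains all point masses. It is preserved by each $B_y$, because
\[
\|\pi B_y-\delta_o\|_*\le\lambda\|\pi-\delta_o\|_*+K_1(K_0+1).
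\]
Lemma~\ref{lem:transfer} now applies to $L_M$. By~\eqref{eq:g} we have $Z_n=\sum_s(L_M^n1)(\delta_s)$, so $\ln Z_n=n\ln\Lambda(M)+O(1)$. By Lemmas~\ref{lem:block} and~\ref{lem:equalizer}, it remains to show that $\mu_0>0$ for every $n$.

\paragraph{Step 2: $Q_n$ has weak, rapidly decaying interactions.}
Since $p$ has full support, the Karush--Kuhn--Tucker conditions give $D(V(x,\cdot)\|q)=\Capa(V)$ for all $x$. Hence, at $M=M_V$, the vector $\zeta_y$ is the constant vector $\zeta_y^0=-\ln q(y)-\Capa(V)$. For $v\in\cA^{n+m}$ put
\[
P_t(v)=\prod_{i\le t}q(v_i)\prod_{t<i\le n}p(v_i),
\]
and let $F_t=\ln(\mu_t/P_t)$ whenever $\mu_t>0$. Each $\pi_k$ has sum $1$, so~\eqref{eq:g} gives
\[
F_n=\text{constant}-\sum_{k=1}^n\phi_k,\qquad\phi_k(v)=\pi_k\,(\zeta_{v_k}-\zeta^0_{v_k}).
\]
Note that $\phi_k$ depends only on $v_k,\dots,v_{n+m}$.

For a function $f$ on $\cA^{n+m}$, let $\var_i(f)$ be the largest value of $|f(v)-f(v')|$ over words that differ only in their first $i$ coordinates. Given $1\le t\le n$, call coordinates $t,\dots,t+m$ the \emph{window}. Write $\bar v$ for the content of the window, and $v[w]$ for $v$ with that content replaced by $w\in\cA^{m+1}$.

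For $k<t$ we have $\pi_k=\pi_{t-1}B_{v_{t-1}}\cdots B_{v_{k+1}}$, and changing the window changes only $\pi_{t-1}\in\Omega$. By Step 1 there is $\omega(\delta)$, independent of $n$ and tending to $0$ with $\delta$, such that
\[
|\phi_k(v[w])-\phi_k(v)|\le\begin{cases}\omega(\delta)\lambda^{t-k},&k<t,\\ \omega(\delta),&t\le k\le t+m,\\0,&k>t+m.\end{cases}
\]
Only terms with $k\le i$ depend on the first $i$ coordinates. So, for small $\delta$, the function $\Delta_w^0(v)=F_n(v[w])-F_n(v)$ satisfies
\begin{equation}\label{eq:base}
|\Delta_w^0|\le\gamma,\qquad\var_i(\Delta_w^0)\le\gamma\lambda^{t-i}\quad(i<t).
\end{equation}

\paragraph{Step 3: positivity.}
We prove by downward induction on $t$ that $\mu_t,\dots,\mu_n$ are positive, and that the increments $c_k=F_{k-1}-F_k$ satisfy
\begin{equation}\label{eq:ind}
\var_i(c_k)\le\gamma\lambda^{k-1-i}\qquad\text{for all $i$ and all $t<k\le n$}.
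\end{equation}
This holds for $t=n$. Assume it for some $t\ge1$. Then $\var_i(F_t-F_n)\le2\gamma\lambda^{t-i}$ for all $i$. Combining this with~\eqref{eq:base}, the function $\Delta_w(v)=F_t(v[w])-F_t(v)$ satisfies
\begin{enumerate}
\item[(a)] $|\Delta_w(v)|\le\gamma+2\gamma\lambda^{-m}\le3\lambda$ for all $v$ and $w$;
\item[(b)] $|\Delta_w(v)|\le3\gamma$ if $w$ and $\bar v$ agree after their first letter;
\item[(c)] $\var_i(\Delta_w)\le5\gamma\lambda^{t-i}$ for $i<t$.
\end{enumerate}
On $[-3\lambda,3\lambda]$, the exponential function is at most $2$ and is $2$-Lipschitz.

By~\eqref{eq:mu}, we have $\mu_{t-1}=P_{t-1}e^{F_t}\sigma$, where
\[
\sigma(v)=\sum_w\alpha(w,\bar v)\,e^{\Delta_w(v)},\qquad\alpha(w,\bar v)=N(w,\bar v)\,\frac{P_t(v[w])}{P_{t-1}(v)}.
\]
In the last ratio all factors outside the window cancel. So it depends on $v$ only through $\bar v$, and it is bounded uniformly in $t$ and $n$. At $M=M_V$ the coefficient $\alpha$ becomes
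\[
\alpha^0(w,\bar v)=\frac{q(w_1)V^{-1}(w_1,\bar v_1)}{p(\bar v_1)}\,\one\{\text{$w$ and $\bar v$ agree after their first letter}\}.
\]
Since $qV^{-1}=p$, we have $\sum_w\alpha^0=1$. Also $\sum_w|\alpha^0|\le\nu$, and $\sum_w|\alpha-\alpha^0|\le\gamma$ for small $\delta$. By (a) and (b),
\[
|\sigma-1|\le\sum_w|\alpha^0|\,|e^{\Delta_w}-1|+\sum_w|\alpha-\alpha^0|\,e^{\Delta_w}\le6\nu\gamma+2\gamma\le8\nu\gamma<\frac12.
\]
Therefore $\mu_{t-1}>0$, $c_t=\ln\sigma$, and $\var_i(c_t)\le2\var_i(\sigma)$.

For $i\ge t$ this gives $\var_i(c_t)\le32\nu\gamma$. For $i<t$, changing the first $i$ coordinates leaves $\bar v$ fixed, so (a) and (c) give
\[
\var_i(c_t)\le2\cdot(\nu+\gamma)\cdot2\cdot5\gamma\lambda^{t-i}\le40\nu\gamma\lambda^{t-i}.
\]
In both cases $\var_i(c_t)\le100\nu\gamma\lambda^{t-i}=\gamma\lambda^{t-1-i}$. This is~\eqref{eq:ind} for $k=t$, and the induction is complete.
\end{proof}

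\appendix

\section{Proof of Lemma~\ref{lem:transfer}}\label{app:transfer}

Let $d$ be the metric on $\Omega$. Let $r<1$ be a common Lipschitz constant of the $\psi_y$, let $c$ be one of the $\phi_y$, and put $K=c/(1-r)$. Fix $\omega_0\in\Omega$. Consider the positive functions $f$ with
\[
f(\omega_0)=1,\qquad f(\omega)\le e^{Kd(\omega,\omega')}f(\omega')\ \text{ for all }\omega,\omega'.
\]
They form a convex set, which is compact in the uniform norm by the Arzel\`a--Ascoli theorem. Since $c+rK=K$, the continuous map $f\mapsto Lf/(Lf)(\omega_0)$ preserves this set. Schauder's fixed point theorem gives a positive continuous $f$ with $Lf=\Lambda f$ for some $\Lambda>0$.

Any positive continuous $G$ lies between two positive multiples of $f$. Since $L$ preserves order, $\ln L^nG=n\ln\Lambda+O(1)$. Finally, if $\Lambda_1G\le LG\le\Lambda_2G$ with $\Lambda_1>0$, then iterating gives $\Lambda_1\le\Lambda\le\Lambda_2$. This proves the two-sided bound and the uniqueness of $\Lambda$. \qed

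\end{document}
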